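\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bt}{{\bf t}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Topological mixing by averaging]
{A short proof of topological mixing for two-letter substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kenyon, Sadun and Solomyak that
characterizes topological mixing for the $\Z$ and $\R$ actions of a primitive
two-letter substitution whose second eigenvalue has modulus greater than one.
The main estimate comes from writing a substituted return word around a circle
and averaging over its arcs of a given length. One argument then covers both
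actions. The converse is proved by a direct count, without the recognizability
theorem.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Throughout, $G$ stands for $\Z$ or $\R$. A continuous action $(T_g)_{g\in G}$
on a compact metric space is {\em topologically mixing} if, whenever $O_1$ and
$O_2$ are nonempty and open, $T_g(O_2)$ meets $O_1$ for all sufficiently large
$|g|$.

Our actions come from a {\em substitution} $\zeta$, which replaces the letters
$0$ and $1$ by nonempty words in these letters and acts on words and sequences
letter by letter. We write $|W|$ for the length of a word $W$, $\ell_i(W)$ for
the number of $i$'s in it, and $\ell(W)=(\ell_0(W),\ell_1(W))^T$ for its
{\em population vector}. The matrix $M$ with columns $\ell(\zeta(0))$ and
$\ell(\zeta(1))$ satisfies $\ell(\zeta(W))=M\ell(W)$. Subwords of the words
$\zeta^k(i)$ are called {\em allowed}; thus $\zeta$ takes allowed words to
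allowed words. The $\Z$-action of $\zeta$ is the shift on the set $X_\zeta$ of
two-sided sequences having only allowed subwords.

We assume that $\zeta$ is {\em primitive} (a power of $M$ has positive entries)
and {\em aperiodic} ($X_\zeta$ is infinite). We need only the following basic
consequences of primitivity; see \cite{Q}.
\begin{itemize}
\item Each allowed word is a subword of both $\zeta^m(0)$ and $\zeta^m(1)$ for
all large $m$, and it occurs with bounded gaps in every $x\in X_\zeta$.
\item (Perron--Frobenius) The eigenvalues of $M$ are real and satisfy
$\theta_1>|\theta_2|$, and $\theta_1$ has an eigenvector $e=(\rho,1-\rho)^T$
with $0<\rho<1$.
\end{itemize}

Given a positive row vector $\bt=(t_0,t_1)$, turn each sequence in $X_\zeta$
into a tiling of the line by replacing every letter $i$ with an interval of
length $t_i$, labeled $i$. The translates of these tilings form the tiling
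space $X_\bt$, and translation is the $\R$-action of $\zeta$. When discussing
the $\Z$-action we put $\bt=(1,1)$.

For allowed words $U$ and $V$, let $\Delta(U,V)\subset G$ be the set of
displacements from the left end of an occurrence of $U$ to the left end of an
occurrence of $V$, in the tiling given by a sequence $x\in X_\zeta$. This set
does not depend on $x$, and $\Delta(V,U)=-\Delta(U,V)$. In both spaces, a base
for the topology is obtained by requiring a given word to begin in a given open
interval. Hence either action is topologically mixing if and only if, for all
allowed $U$ and $V$,
\begin{equation}\label{mix}
\dist(g,\Delta(U,V))\to0\qquad\text{as } g\to+\infty,\ g\in G.
\end{equation}
For $G=\Z$, this says that $\Delta(U,V)$ contains all large integers.

\medskip

Dekking and Keane \cite{DK} showed that substitution subshifts can be
topologically mixing, although they are never mixing in the measure-theoretic
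sense. For two letters and $|\theta_2|>1$, a complete characterization was
found by Kenyon, Sadun and Solomyak \cite{KSS}. It confirmed a conjecture of
Livshits, whose partial results are discussed in \cite{KSS}. Miro, Rust, Sadun
and Tadeo \cite{MRST} later extended the characterization to random
substitutions, using the deterministic theorem as an input. Our purpose is to
give a simpler proof of that theorem.

We first dispose of the necessary conditions. In \cite{KSS}, part (i) below is
deduced, for any alphabet, from Moss\'e's recognizability theorem \cite{Mo}.
For two letters a count suffices.

\begin{prop}\label{prop-nec}
Suppose that $\det M\ne0$.

{\bf (i)} Topological mixing of the $\Z$-action implies
\begin{equation}\label{coprime}
\gcd\bigl(|\zeta^m(0)|,|\zeta^m(1)|\bigr)=1\qquad\text{for every } m\ge1.
\end{equation}

{\bf (ii)} Topological mixing of the $\R$-action implies
\begin{equation}\label{irrat}
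t_1/t_0\notin\Q.
\end{equation}
\end{prop}

\begin{proof}
(i) Suppose that $d>1$ divides the lengths of $A=\zeta^m(0)$ and
$B=\zeta^m(1)$. Take $x\in X_\zeta$. Then $y=\zeta^m(x)\in X_\zeta$ is cut into
blocks $A$ and $B$, and all the cuts are congruent mod $d$.

We may arrange that $A$ and $B$ begin with different letters. Indeed, if they
begin with the same letter, move it to the end of both words, and move every
cut one place to the right. This deletes the first letter of the sequences
$AAA\ldots$ and $BBB\ldots$. Since $\det M\ne0$, these sequences have different
letter frequencies, so they differ somewhere and the process stops.

Let the {\em type} of a position in $y$ record which block covers it, $A$ or
$B$, and its place in that block. If the action is mixing, any allowed word $W$
occurs in $y$ at two positions $i,j$ with $j-i\equiv1\pmod d$. Read these two
occurrences side by side. They never enter new blocks at the same step. So at
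each step one of them stays in its current block, which tells us the next
letter of $W$; if the other enters a new block, this letter tells us whether
that block is $A$ or $B$. Thus each pair of types determines the next, and $W$
is determined by its length and the types of $i$ and $j$. There are therefore
at most $(|A|+|B|)^2$ allowed words of each length, so $X_\zeta$ is finite, a
contradiction.

(ii) If $t_1/t_0\in\Q$, then $\Delta(U,V)$ lies in the discrete group
$t_0\Z+t_1\Z$, and \eqref{mix} fails.
\end{proof}

The theorem asserts that there are no other obstructions when $|\theta_2|>1$.

\begin{theorem}[{\cite[Theorem 1.2]{KSS}}]\label{th-main}
Let $\zeta$ be a primitive aperiodic substitution on two letters with
$|\theta_2|>1$.

{\bf (i)} Topological mixing of the $\Z$-action on $X_\zeta$ is equivalent to
\eqref{coprime}.

{\bf (ii)} Topological mixing of the $\R$-action on $X_\bt$ is equivalent to
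\eqref{irrat}.
\end{theorem}

Both parts will follow from one statement about lattice points near the ray
spanned by $e$.

\begin{prop}\label{prop-strip}
Let $|\theta_2|>1$ and $C>0$. For all sufficiently large $n$ and every integer
$p$ with $|p-\rho n|\le C$, there is an allowed word $0W1$ such that
$\ell(0W)=(p,n-p)^T$.
\end{prop}

\noindent{\bf Remarks.}

1. The plan of showing that population vectors fill a wide strip is that of
\cite{KSS}. So are the reduction to words $\zeta^m(0W1)$ in Section
\ref{sec-thm} and the sliding window that ends Section \ref{sec-prop}; see
\cite[Lemma 3.4 and Propositions 3.5, 3.6]{KSS}.

2. The main change is in the proof that the strip is wide. In
\cite[Section 4]{KSS} this is done by contradiction, using an upper bound on
the width (from a decomposition of words into substituted prefixes and
suffixes) and an intermediate value lemma for lattice paths. We replace all of
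this by an exact average, Lemma \ref{lem-mean}. We also avoid the comparison of
widths in different directions, and the separate arguments for $\Z$ and $\R$.

3. The average is a discrete form of the classical proof that a continuous
periodic function has horizontal chords of every length; see \cite{Ox}.
Substituted return words are a familiar tool, going back at least to
\cite{DK,Host}. In Proposition \ref{prop-nec}, the rotation to distinct first
letters is standard (see \cite[Section 2]{TWZ}), and the count is an easy
instance of the known rigidity of double factorizations over two words
\cite{Ma}.

\section{Preliminaries}

The {\em discrepancy} of a word $W$ is
$$
D(W)=\ell_0(W)-\rho|W|=(1-\rho,\,-\rho)\,\ell(W).
$$
It is additive under concatenation. By the Cayley--Hamilton theorem, the
columns of $M-\theta_2I$ are multiples of $e$, so the row vector
$(1-\rho,-\rho)$ annihilates them. Hence
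\begin{equation}\label{scale}
D(\zeta(W))=\theta_2D(W).
\end{equation}
By a {\em return word} we mean any word $R$ that begins with $0$ and for which
$R0$ is allowed.

\begin{lemma}\label{lem-signs}
If $|\theta_2|>1$, there are return words $R_+$ and $R_-$ with
$D(R_+)>0>D(R_-)$.
\end{lemma}

\begin{proof}
By \eqref{scale}, $D(\zeta^k(0))=(1-\rho)\theta_2^k$ and
$D(\zeta^k(1))=-\rho\,\theta_2^k$. So $D$ is unbounded above and below on
allowed words. Since $0$ occurs with bounded gaps, every allowed word extends
to a return word by adding a bounded number of letters at its ends. This
changes $D$ by a bounded amount.
\end{proof}

\begin{lemma}\label{lem-mean}
Let $R$ be a return word and let $1\le n\le|\zeta^k(0)|$. Write $\zeta^k(R)$
around a circle. Then each of the $|\zeta^k(R)|$ arcs of $n$ consecutive
letters spells an allowed word, and the mean discrepancy of these words is
\begin{equation}\label{mean}
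\frac{n}{|\zeta^k(R)|}\,\theta_2^k\,D(R).
\end{equation}
\end{lemma}

\begin{proof}
The word $\zeta^k(R)$ begins with $\zeta^k(0)$, which has at least $n$ letters.
So every arc spells a subword of the allowed word
$\zeta^k(R)\zeta^k(0)=\zeta^k(R0)$. Each position on the circle lies in exactly
$n$ arcs, so the discrepancies add up to $nD(\zeta^k(R))=n\theta_2^kD(R)$.
\end{proof}

\section{Proof of Theorem \ref{th-main}}\label{sec-thm}

Since $\det M=\theta_1\theta_2\ne0$, necessity is Proposition \ref{prop-nec}.
We prove sufficiency using Proposition \ref{prop-strip}, which is established
in the next section. Assume \eqref{coprime} if $G=\Z$, and \eqref{irrat} if
$G=\R$.

Any two allowed words are subwords of $\zeta^m(0)$ and $\zeta^m(1)$,
respectively, for some $m\ge1$. It is therefore enough to check \eqref{mix} for
$\Delta=\Delta(\zeta^m(0),\zeta^m(1))$. Put
$\lambda=(\lambda_0,\lambda_1)=\bt M^m$. If $0W1$ is allowed, then so is
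$\zeta^m(0W)\zeta^m(1)$, and hence
\begin{equation}\label{inDelta}
\lambda\,\ell(0W)\in\Delta.
\end{equation}

The group $\lambda_0\Z+\lambda_1\Z$ is dense in $G$. For $G=\Z$ it equals $\Z$
by \eqref{coprime}. For $G=\R$ the ratio $\lambda_1/\lambda_0$ is irrational,
since otherwise $\bt=\lambda M^{-m}$ would violate \eqref{irrat}. So, given
$\eps>0$, there is a finite set $F\subset\Z^2$ such that every point of
$G\cap[0,\lambda_0+\lambda_1]$ is within $\eps$ of $\lambda f$ for some
$f\in F$.

For a positive $g\in G$, choose $s>0$ with $\lambda(se)=g$, and round down both
coordinates of $se$ to get $z\in\Z^2$. Then
$g-\lambda z\in G\cap[0,\lambda_0+\lambda_1]$, so
$$
|g-\lambda(z+f)|\le\eps\qquad\text{for some } f\in F.
$$
Write $z+f=(p,n-p)^T$. The distance from this point to
$se=(s\rho,s-s\rho)^T$ is bounded independently of $g$. Hence $|p-\rho n|$
stays bounded and $n\to\infty$ as $g\to\infty$. For large $g$, Proposition
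\ref{prop-strip} gives an allowed word $0W1$ with $\ell(0W)=z+f$, and then
$\dist(g,\Delta)\le\eps$ by \eqref{inDelta}. This proves \eqref{mix}. \qed

\section{Proof of Proposition \ref{prop-strip}}\label{sec-prop}

Take $R_\pm$ from Lemma \ref{lem-signs}, choose $r$ such that both are subwords
of $\zeta^r(0)$, and let $L=\max_i|\zeta(i)|$. For $n\ge2$, let $k\ge1$ be the
least integer with $|\zeta^k(0)|\ge n$. Then $k\to\infty$ as $n\to\infty$, and
$$
|\zeta^k(R_\pm)|\le|\zeta^{k+r}(0)|\le L^{r+1}|\zeta^{k-1}(0)|<L^{r+1}n.
$$
Thus the means \eqref{mean} for $R_+$ and $R_-$ have opposite signs, and each
has modulus at least $c|\theta_2|^k$, where
$c=L^{-r-1}\min\{D(R_+),-D(R_-)\}>0$. By Lemma \ref{lem-mean}, there are
allowed words $W_+$ and $W_-$ of length $n$ with
\begin{equation}\label{wide}
\ell_0(W_+)\ge\rho n+c|\theta_2|^k,\qquad
\ell_0(W_-)\le\rho n-c|\theta_2|^k.
\end{equation}
For large $n$ we have $c|\theta_2|^k>C$, and so $\ell_0(W_+)>p>\ell_0(W_-)$.

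In a sequence $x\in X_\zeta$, slide a window of length $n$ to the right, from
an occurrence of $W_+$ to a later occurrence of $W_-$. The number of $0$'s in
the window changes by at most one at each step, so at some step it falls from
$p$ to $p-1$. At that step a $0$ leaves the window and a $1$ enters it. The two
windows together spell an allowed word $0W1$ with $\ell(0W)=(p,n-p)^T$. \qed

\section{Concluding remarks and open questions}

{\bf 1.} The argument also recovers the quantitative estimate of \cite{KSS}.
Let $\alpha=\log|\theta_2|/\log\theta_1$. In Section \ref{sec-prop} we have
$n\le|\zeta^k(0)|=O(\theta_1^k)$, so $|\theta_2|^k=\theta_1^{k\alpha}$ is at
least a positive constant times $n^\alpha$. By \eqref{wide}, the same holds for
the difference between the largest and smallest numbers of $0$'s in allowed
words of length $n$. This is \cite[Proposition 1.5]{KSS}.

\smallskip

{\bf 2.} When $|\theta_2|=1$, the means \eqref{mean} are bounded and give no
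information about mixing. In that case mixing is not determined by $M$
\cite{DK}; a criterion in terms of allowed words is given in
\cite[Theorem 1.4]{KSS}.

\smallskip

{\bf 3.} Lemma \ref{lem-mean} holds on any alphabet, with $D$ defined by any
left eigenvector of $M$. The sliding window, however, controls only one letter
count at a time. Can it be replaced by an argument that controls all of them?
This would bear on the conjecture in \cite{KSS} that topological mixing and
weak mixing coincide for primitive substitutions with no eigenvalue of modulus
one.

\end{document}
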